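\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\htop}{h_{\mathrm{top}}}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\osc}{osc}

\theoremstyle{plain}
\newtheorem{thma}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\title{Saturation and irregular sets from thermodynamic hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The thermodynamic approach to multifractal analysis measures a level set by placing ergodic measures on it. Sets that carry no invariant measure have been studied instead by gluing orbits. We show that gluing is unnecessary. If the entropy map is upper semi-continuous and a dense subspace of potentials has unique equilibrium states, then the sets on which a ratio of Birkhoff sums has prescribed lower and upper limits have the predicted dimension, for all interior values. Uniqueness near a single potential gives a local version. For asymptotically entropy expansive maps, entropy density of ergodic measures implies the Pfister--Sullivan formula for every saturated set. For arbitrary maps, density of ergodic measures implies that every invariant measure has a generic point, and the approximate product property implies saturation. We also answer two questions of Climenhaga.
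\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview and basic concepts}

Let $f$ be a continuous map of a compact metric space $X$, with finite topological entropy. Let $\ph,\psi,u\in C(X)$, and suppose for now that $\psi,u>0$. Consider the sets
\[
K_{\alpha,\beta}=\Big\{x \;\Big|\; \varliminf_{n\to\infty}\frac{S_n\ph(x)}{S_n\psi(x)}=\alpha,\ \varlimsup_{n\to\infty}\frac{S_n\ph(x)}{S_n\psi(x)}=\beta\Big\},
\qquad K_\alpha=K_{\alpha,\alpha},
\]
where $S_n$ denotes a Birkhoff sum. Their size is measured by the $u$-dimension $\dim_u$, which is topological entropy when $u\equiv1$.

Building on~\cite{BS01}, Climenhaga~\cite{Cli14} proved that $\dim_uK_\alpha$ never exceeds a quantity $\SSS(\alpha)$ computed from the pressure. He proved equality when a certain potential has an equilibrium state and the pressure is differentiable there. In~\cite[Theorem C]{Cli13} he obtained equality for all continuous data and all interior $\alpha$ under two assumptions on the system: the entropy map is upper semi-continuous, and every potential in some dense subspace of $C(X)$ has a unique equilibrium state.

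Both proofs find ergodic measures on $K_\alpha$. They therefore say nothing about $K_{\alpha,\beta}$ for $\alpha<\beta$, or about the set $G_\mu$ of generic points of a non-ergodic measure $\mu$. These sets are the domain of the \emph{saturation approach}, which uses some form of specification to show that $f$ is \emph{saturated}, meaning that $\htop(G_\mu)=h(\mu)$ for every invariant $\mu$. The two approaches are presented in~\cite{Cli14} as complementary.

We prove that the hypotheses of the first approach yield the conclusions of the second.
\begin{enumerate}
\item Under the assumptions of~\cite[Theorem C]{Cli13},
\[
\dim_uK_{\alpha,\beta}=\min\{\SSS(\alpha),\SSS(\beta)\}
\]
for all interior $\alpha\le\beta$, and the irregular set is empty or has full dimension. There is a version that needs uniqueness of equilibrium states only near one potential (Theorem~\ref{thm:spectrum} and Proposition~\ref{prop:thermo}).
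\item If $f$ is also asymptotically entropy expansive, for instance a subshift or a $C^\infty$ map, then $f$ is saturated. More generally, we compute the pressure of the set of points with any prescribed set of limit measures (Theorem~\ref{thm:sat}). The extra hypothesis cannot be omitted (Section~\ref{sec:sharp}).
\item The approximate product property implies saturation, with no expansivity assumption (Theorem~\ref{thm:app}).
\item For asymptotically entropy expansive maps of positive entropy, saturation is necessary for the conditional variational principle over ergodic measures (Theorem~\ref{thm:converse}). It is not necessary for the identity $\dim_uK_\alpha=\SSS(\alpha)$ (Section~\ref{sec:problems}). This settles Problems 1.1 and 1.2 of~\cite{Cli14}.
\end{enumerate}

\subsection{Description of approach}

We are given no way to join orbit segments, so we work with measures. Suppose that $\mu_k$ is ergodic and that we wish to move towards an invariant measure $\nu_k$. We choose an ergodic $\mu_{k+1}$ extremely close to $(1-\eps_k)\mu_k+\eps_k\nu_k$, where $\eps_k=1/(k+1)$. Since $\sum\eps_k=\infty$, the sequence $\mu_k$ can be steered along any connected set.

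Alongside $\mu_k$ we carry a non-invariant measure $m_k\ll\mu_k$. It sits on orbits that have followed the itinerary so far, and it gives small mass to every Bowen ball. Weak* approximation passes these properties to $\mu_{k+1}$ up to a fixed time. The ergodic theorem for $\mu_{k+1}$ takes over only at a much later time, over which we have no control, and the difficulty lies in between. For those times we use two estimates that are uniform in $\mu_{k+1}$: the maximal inequality, and a bound for Bowen balls of all orders on a set of definite measure (Lemma~\ref{lem:frostman}). That set might miss the small part of the space where $m_k$ lives. Ergodicity of $\mu_k$ shows that boundedly many of its images cover nearly all of $m_k$ (Lemma~\ref{lem:transfer}).

This construction needs the entropy of all the $\mu_k$ to be visible at one scale. When only upper semi-continuity is assumed, a Baire category argument shows that the measures near which this happens form an open, dense and connected set (Lemma~\ref{lem:good}). We route the itinerary through that set.

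\subsection{Outline of the paper}

Section~\ref{sec:results} states the results, Section~\ref{sec:history} compares them with earlier work, and Section~\ref{sec:examples} gives examples. The proofs are in Section~\ref{sec:proofs}. Section~\ref{sec:background} verifies the standard properties of entropy at a fixed scale that we use.

\section{Definitions and results}\label{sec:results}

\subsection{Pressure and entropy at a fixed scale}

Throughout, $(X,d)$ is compact, $f\colon X\to X$ is continuous, and $\htop(f)<\infty$. Put $d_n(x,y)=\max_{0\le i<n}d(f^ix,f^iy)$, and write $B(x,n,r)$ and $\bar B(x,n,r)$ for the open and closed $d_n$-balls. Let $\M$ be the simplex of invariant probability measures. We write $h(\mu)$ for entropy and $\mu(g)$ for $\int g\,d\mu$.

Fix continuous functions $g_i\colon X\to[0,1]$ spanning a dense subspace of $C(X)$, and set
\[
D(\mu,\nu)=\sum_{i\ge1}2^{-i}|\mu(g_i)-\nu(g_i)|,\qquad D_h(\mu,\nu)=D(\mu,\nu)+|h(\mu)-h(\nu)|.
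\]
Then $D\le 1$ metrises the weak* topology on probability measures, and $D_h$ is a metric on $\M$. Both have convex balls. Let $\E_n(x)=\frac1n\sum_{i<n}\delta_{f^ix}$, and let $V(x)\subset\M$ be the set of limit points of this sequence. It is a \emph{continuum}, that is, a non-empty compact connected set. Put $G_\K=\{x\mid V(x)=\K\}$ and $G_\mu=G_{\{\mu\}}$.

For $Z\subset X$ and $\xi\in C(X)$, let $P_Z(\xi,r)$ be the infimum of those $s$ for which
\[
\lim_{N\to\infty}\inf\sum_i e^{S_{n_i}\xi(x_i)-n_is}=0.
\]
Here the infimum is over countable covers of $Z$ by balls $B(x_i,n_i,r)$ with $x_i\in X$ and $n_i\ge N$. The pressure of $\xi$ on $Z$ is $P_Z(\xi)=\sup_{r>0}P_Z(\xi,r)$; see~\cite{PP84}. We write $P=P_X$ and $\htop(Z)=P_Z(0)$.

For a Borel probability measure $m$, let $H_n^\delta(m)$ be the infimum of the Shannon entropies $H_m(\mathcal A)$ over finite Borel partitions $\mathcal A$ whose atoms have $d_n$-diameter less than $\delta$. For $\mu\in\M$ put
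\[
h^\delta(\mu)=\lim_{n\to\infty}\tfrac1nH_n^\delta(\mu)=\inf_n\tfrac1nH^\delta_n(\mu).
\]
This is a metric form of Romagnoli's entropy of a cover~\cite{Rom03}. We sometimes assume the following condition.
\begin{description}
\item[(U)] As $\delta\to0$, $h^\delta\to h$ uniformly on the set of ergodic measures.
\end{description}

\begin{proposition}\label{prop:scale}\leavevmode
\begin{enumerate}
\item $h^\delta$ is affine and upper semi-continuous on $\M$, and $h^\delta\uparrow h$ as $\delta\downarrow0$.
\item If $m_k$ are probability measures, $n_k\to\infty$, and $\frac1{n_k}\sum_{i<n_k}f^i_*m_k\to\lambda$, then $h^\delta(\lambda)\ge\varlimsup\frac1{n_k}H^\delta_{n_k}(m_k)$.
\item If $f$ is asymptotically entropy expansive, then \textup{(U)} holds and $h$ is upper semi-continuous. The uniform separation property of~\cite{PS07} also implies \textup{(U)}.
\end{enumerate}
\end{proposition}

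Expansive maps and $C^\infty$ maps of compact manifolds are asymptotically entropy expansive~\cite{Mis76a,Buz97}.

\subsection{A lower bound for arbitrary systems}

All our lower bounds come from the following theorem.

\begin{thma}\label{thm:general}
Give $\M$ either of the metrics $D$ and $D_h$. Let $Y\subset\M$ be convex, let $E$ be a dense subset of $Y$ consisting of ergodic measures, and let $\K\subset Y$ be a continuum. Suppose that $\xi\in C(X)$, $\delta>0$ and $s\in\RR$ satisfy
\begin{equation}\label{eqn:adm}
h^\delta(\rho)+\rho(\xi)\ge s
\end{equation}
for all $\rho\in E$ in some neighbourhood of $\K$. Then $G_\K\ne\emptyset$ and $P_{G_\K}(\xi)\ge s$.
\end{thma}

When $\xi=0$ and $s=0$, condition~\eqref{eqn:adm} is automatic, and we obtain the following.

\begin{corollary}\label{cor:poulsen}
If the ergodic measures are weak* dense in $\M$, then every continuum in $\M$ equals $V(x)$ for some $x$. In particular, every invariant measure has a generic point.
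\end{corollary}

\subsection{Mixed multifractal spectra and main results}

Let $\ph,\psi,u\in C(X)$ be arbitrary. As in~\cite{Cli14}, positivity is required only asymptotically. Put
\[
\M^+=\{\mu\in\M\mid\mu(\psi)>0,\ \mu(u)>0\},\qquad \hat X=\{x\mid V(x)\subset\M^+\},
\]
and $\Phi(\mu)=\mu(\ph)/\mu(\psi)$. From now on
\[
K_{\alpha,\beta}=\{x\in\hat X\mid\Phi(V(x))=[\alpha,\beta]\},
\]
which is the part in $\hat X$ of the set in the introduction. If $\psi,u>0$ then $\hat X=X$. For $Z\subset\hat X$ we define
\[
\dim_uZ=\inf\{t\mid P_Z(-tu)\le0\}.
\]
By~\cite[Proposition 2.2]{Cli14}, this is the $u$-dimension of Barreira and Schmeling~\cite{BS00} whenever $u$ satisfies condition (P) of~\cite{Cli14}, and in particular when $u>0$.

For a convex set $\C\subset\M$, let $I_\C$ be the interval $\Phi(\C\cap\M^+)$, and for $\alpha\in I_\C$ let
\[
\SSS_\C(\alpha)=\sup\Big\{\frac{h(\mu)}{\mu(u)}\;\Big|\;\mu\in\C\cap\M^+,\ \Phi(\mu)=\alpha\Big\}.
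\]
We drop the subscript when $\C=\M$. If $\psi,u>0$ and $h$ is upper semi-continuous, then $\SSS$ is the predicted spectrum of~\cite{Cli14}:
\begin{equation}\label{eqn:predicted}
\SSS(\alpha)=\inf_{q\in\RR}T_\alpha(q),\quad\text{where}\quad P\big(q(\ph-\alpha\psi)-T_\alpha(q)u\big)=0.
\end{equation}
Indeed, the variational principle and the minimax theorem give
\[
\inf_qP(q(\ph-\alpha\psi)-tu)=\max\{h(\mu)-t\mu(u)\mid\Phi(\mu)=\alpha\},
\]
which is positive for $t<\SSS(\alpha)$ and negative for $t>\SSS(\alpha)$.

\begin{definition}
A convex set $\C\subset\M$ is \emph{entropy dense} if every $\mu\in\C$ is a weak* limit of ergodic measures $\rho_j\in\C$ with $\varliminf h(\rho_j)\ge h(\mu)$.
\end{definition}

\begin{thma}\label{thm:spectrum}
Suppose that $h$ is upper semi-continuous and $\C$ is entropy dense. Then for all $\alpha\le\beta$ in $\inter I_\C$,
\begin{equation}\label{eqn:spectrum}
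\min\{\SSS_\C(\alpha),\SSS_\C(\beta)\}\le\dim_uK_{\alpha,\beta}\le\min\{\SSS(\alpha),\SSS(\beta)\}.
\end{equation}
If $\inter I_\C\neq\emptyset$, then the irregular set $\bigcup_{\alpha<\beta}K_{\alpha,\beta}$ has $u$-dimension at least $\sup\SSS_\C$. When $\C=\M$, the bounds in~\eqref{eqn:spectrum} coincide and $\sup\SSS=\dim_u\hat X$.
\end{thma}

With (U) in place of upper semi-continuity, we can prescribe all the limit measures of an orbit and reach the endpoints of the spectrum.

\begin{thma}\label{thm:sat}
Suppose that \textup{(U)} holds and $\C$ is entropy dense. Then for every weak* continuum $\K\subset\C$ and every $\xi\in C(X)$,
\begin{equation}\label{eqn:sat}
P_{G_\K}(\xi)=\inf_{\mu\in\K}\big(h(\mu)+\mu(\xi)\big).
\end{equation}
Moreover, \eqref{eqn:spectrum} holds for all $\alpha\le\beta$ in $I_\C$.
\end{thma}

Following~\cite{PS05}, $f$ has the \emph{approximate product property} if for every $\theta>0$ and all sufficiently large $n$ the following holds. For any sequence $(x_i)_{i\ge1}$ in $X$ there are a point $z$ and integers $0=t_1<t_2<\cdots$ such that, for every $i$,
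\begin{equation}\label{eqn:app}
\begin{gathered}
n\le t_{i+1}-t_i\le(1+\theta)n,\\
\#\{0\le j<n\mid d(f^{t_i+j}z,f^jx_i)>\theta\}\le\theta n.
\end{gathered}
\end{equation}

\begin{thma}\label{thm:app}
If $f$ has the approximate product property, then $P_{G_\mu}(\xi)=h(\mu)+\mu(\xi)$ for all $\mu\in\M$ and $\xi\in C(X)$. Consequently $\dim_uK_\alpha=\SSS(\alpha)$ for all $\alpha\in I$.
\end{thma}

\subsection{A local thermodynamic criterion}

Write $\osc g=\sup g-\inf g$. For $\xi\in C(X)$ and $0<R\le\infty$, let $\C(\xi,R)$ be the convex set of measures almost all of whose ergodic components $e$ satisfy $h(e)+e(\xi)>P(\xi)-R$. Note that $\C(\xi,\infty)=\M$.

\begin{proposition}\label{prop:thermo}
Suppose that $h$ is upper semi-continuous, and that there is a dense linear subspace $\mathcal D\subset C(X)$ such that every $\zeta\in\mathcal D$ with $\osc(\zeta-\xi)<R$ has a unique equilibrium state. Then $\C(\xi,R)$ is entropy dense.
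\end{proposition}

Thus Theorems~\ref{thm:spectrum} and~\ref{thm:sat} can be applied on the basis of thermodynamic information. In particular, the differentiability required in~\cite[Theorem 2]{Cli14} may fail at the relevant potential, provided it holds at the nearby points of a dense subspace.

\begin{corollary}\label{cor:local}
Let $\psi,u>0$ and $\alpha\in I$, and let $q$ attain the infimum in~\eqref{eqn:predicted}. If the hypotheses of Proposition~\ref{prop:thermo} hold for $\xi=q(\ph-\alpha\psi)-\SSS(\alpha)u$ and some $R>0$, then $\dim_uK_\alpha=\SSS(\alpha)$.
\end{corollary}

\subsection{Conditional variational principle}

Entropy density is exactly the condition under which ergodic measures suffice to compute every spectrum.

\begin{thma}\label{thm:converse}
Suppose that $h$ is upper semi-continuous and $\htop(f)>0$. Then $\M$ is entropy dense if and only if
\begin{equation}\label{eqn:cvp}
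\SSS(\alpha)=\sup\{h(\rho)/\rho(u)\mid\rho\text{ ergodic},\ \Phi(\rho)=\alpha\}
\end{equation}
for all $\ph,\psi,u\in C(X)$ with $\psi,u>0$ and all $\alpha\in\inter I$. If $h$ is not constant, it suffices to check~\eqref{eqn:cvp} for $\psi=u=1$. When \textup{(U)} also holds, these equivalent conditions imply that $f$ is saturated.
\end{thma}

\section{History and survey of known results}\label{sec:history}

\subsection{Level sets}

The thermodynamic computation of $\dim_uK_\alpha$ is due to Barreira and Saussol~\cite{BS01} and Climenhaga~\cite{Cli14,Cli13}. For upper semi-continuous $h$, Comman~\cite{Com17} characterised entropy density of $\M$ by uniqueness of equilibrium states on dense subspaces, continuing work of Israel and Phelps~\cite{IP84}. The case $R=\infty$ of Proposition~\ref{prop:thermo} is therefore known. So, in essence, are the case $\alpha=\beta$, $\C=\M$ of Theorem~\ref{thm:spectrum} and the ``only if'' part of Theorem~\ref{thm:converse}.

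Holanda~\cite{Hol26} recently extended the thermodynamic approach to countably many observables, taking saturation as a separate hypothesis. Theorem~\ref{thm:sat} supplies that hypothesis when (U) holds and $\M$ is entropy dense.

\subsection{Saturated and irregular sets}

Sigmund~\cite{Sig74} showed that specification implies $G_\K\neq\emptyset$. Gelfert and Kwietniak~\cite{GK18} derived both this and the density of ergodic measures from closing and linking properties of periodic orbits. See~\cite{BJK25} for the corresponding results under vague specification. Corollary~\ref{cor:poulsen} shows that on compact spaces density alone suffices.

Pfister and Sullivan~\cite{PS07} proved saturation under the $g$-almost product property. Adding uniform separation, they proved~\eqref{eqn:sat} for $\xi=0$; general $\xi$ is treated in~\cite{PC10}. The $g$-almost product property implies the approximate product property, which implies entropy density~\cite{PS05}, so Theorems~\ref{thm:sat} and~\ref{thm:app} contain these results. Later extensions glue orbits inside an increasing sequence of subsystems with specification; see~\cite{HT21} and, for Lorenz flows, \cite{HTWZ26}. Such constructions can also make the orbits transitive. We do not treat that refinement, or flows.

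For irregular sets and the sets $K_{\alpha,\beta}$, see~\cite{BS00,Ols03,GPS21} and the survey in~\cite{Cli14}. The earlier general results of this kind that we know all rely on a way of concatenating orbit segments.

\subsection{Sources of the techniques}

Lemma~\ref{lem:upper} is Bowen's upper bound~\cite{Bow73} with a potential added, and Proposition~\ref{prop:scale}(2) is Misiurewicz's argument~\cite{Mis76b}. Running along a continuum by slowly moving averages goes back to~\cite{Sig74}, and the mass distribution principle is used as in~\cite{TV03}. Lemma~\ref{lem:frostman} combines a Vitali selection with a standard coding argument, and is a uniform relative of the dynamical Frostman lemma of~\cite{FH12}. Prescribing equilibrium states by convex analysis follows~\cite{IP84}. Baire's theorem is used in~\cite{Sun19} to find ergodic measures satisfying an exact constraint. The main new steps are Lemmas~\ref{lem:transfer} and~\ref{lem:good}.

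\section{Examples and applications}\label{sec:examples}

\subsection{Minimal subshifts}

Downarowicz and Serafin~\cite{DS03} showed that every non-negative upper semi-continuous affine function on a metrisable Choquet simplex is the entropy function of some Toeplitz subshift. Apply this to the simplex and entropy function of the full two-shift. The result is a minimal subshift of positive entropy for which $\M$ is entropy dense, so~\eqref{eqn:sat} holds for all $\K$ and $\xi$. This subshift has no periodic points or proper subsystems. It also lacks the approximate product property, which for minimal systems forces zero entropy~\cite{Sun19}.

\subsection{Potentials of small oscillation}

Suppose that $h$ is upper semi-continuous and that every H\"older potential of oscillation less than $R<\infty$ has a unique equilibrium state. This is the information used in~\cite[Section 4.3]{Cli14} for non-uniformly expanding maps. Let $\ph$ be any non-constant continuous function and let $\psi=u=1$. Put $T(q)=P(q\ph)$ and $q_0=R/\osc\ph$. Then for all $\alpha\le\beta$ in the interval $(T'_+(-q_0),T'_-(q_0))$,
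\[
\htop(K_{\alpha,\beta})=\min_{\gamma\in\{\alpha,\beta\}}\ \inf_{q\in\RR}\,(T(q)-q\gamma).
\]
Indeed, for $\gamma$ in this interval, a measure attaining $\SSS(\gamma)$ is an equilibrium state of $q\ph$ for some $|q|<q_0$. Its ergodic components have entropy at least $\htop(f)-|q|\osc\ph$, so it lies in $\C(0,R)$. Now apply Proposition~\ref{prop:thermo} and Theorem~\ref{thm:spectrum}. The result in~\cite{Cli14} is the case where $\alpha=\beta$ and $\ph$ is H\"older.

\subsection{Upper semi-continuity does not give saturation}\label{sec:sharp}

We show that (U) cannot be replaced by upper semi-continuity in Theorem~\ref{thm:sat}, and that Theorem~\ref{thm:spectrum} can fail at an endpoint.

Let $A$ be a two-sided subshift with a unique invariant measure $\mu_A$, of entropy $\log2$, and fix $a\in A$. A \emph{block} of length $n$ is a word $(\omega_i,a_i,z_i)_{i=1}^n$ with $\omega=10^{n-1}$ and each $z_i\in\{0,1/n\}$. Call the symbol $\omega_1=1$ a marker. Let $X$ be the closure, in the product topology, of the set of bi-infinite concatenations of blocks, and let $f$ be the shift. A point without markers has the form $(0,y,0)$ with $y\in A$. By recurrence, every invariant measure is therefore $t\mu_A+(1-t)\nu$, where $\nu$ is carried by concatenations.

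Let $\Sigma=(\{0,1\}^2)^\ZZ$. Recording $(\omega_i,\mathbf 1_{z_i>0})$ identifies the concatenations with the points of $\Sigma$ having infinitely many markers in both directions. Recording $(\omega_i,\mathbf 1_{z_i\ge1/n})$ gives a continuous map $\pi_n\colon X\to\Sigma$. Let $O_n$ be the clopen set where coordinate $0$ is not in a block of length at most $n$. Then
\[
h(\mu)=\inf_n\big(h(\pi_{n*}\mu)+\mu(O_n)\log2\big).
\]
Indeed, for $\mu_A$ every term is $\log 2$, and for $\nu$ the $n$th term lies between $h(\nu)$ and $h(\nu)+\nu(O_n)\log2$. Hence $h$ is upper semi-continuous.

Next let $b$ be the measure on $\Sigma$ with no markers and independent fair second coordinates. Approximate $tb+(1-t)\nu$, weak* and in entropy, by fully supported ergodic Markov measures, and regard these as measures on $X$. Any limit point agrees with $(1-t)\nu$ on cylinders made of complete blocks followed by a marker, so it equals $t\mu_A+(1-t)\nu$. Thus $\M$ is entropy dense.

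After a marker, the $\pi_n$-image of a point determines its coordinates to within $1/n$. So if every point of $Z\subset X$ has a marker at some positive time, then $\htop(Z)\le\sup_n\htop(\pi_nZ)$. Let $p$ be a fixed point made of blocks of length one, and let $\mu=\frac12(\mu_A+\delta_p)$. Each $\pi_n$ sends both $\mu_A$ and $\mu$ to measures of zero entropy. Lemma~\ref{lem:upper}, applied in $\Sigma$, gives
\[
\htop(G_\mu)=0<\tfrac12\log2=h(\mu).
\]
Likewise, take $\ph=\omega_0$, $\psi=u=1$ and $0<\beta\le1$. Every $x\in K_{0,\beta}$ has $\mu_A\in V(x)$, so $\htop(K_{0,\beta})=0$. However, $\min\{\SSS(0),\SSS(\beta)\}=\log2$.

\subsection{The formalism without saturation}\label{sec:problems}

Problem 1.1 of~\cite{Cli14} asks whether $\dim_uK_\alpha=\SSS(\alpha)$ can hold while~\eqref{eqn:cvp} fails. Problem 1.2 asks whether this identity, for all $\ph,\psi,u$, forces saturation. The following subshift shows that the answers are yes and no, respectively.

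Let $\Omega\subset\{0,1,2\}^\ZZ$ consist of the sequences that use at most two symbols and change symbol at most $7\sqrt n$ times in each window of length $n$. Its ergodic measures sit on the three fixed points. Let $X=\Omega\times A$, with $A$ as above. Then $\M$ is a triangle on which $h\equiv\log2$. Its interior points have no generic points, so $X$ is not saturated.

For symbols $i,j$ and $t\in[0,1]$, follow a constant past $\cdots iii$ by the words $i^{\lfloor tk\rfloor}j^{k-\lfloor tk\rfloor}$, $k\ge1$. A window of length $n$ meets at most $\sqrt{2n}+2$ of these pieces, so the resulting sequence $y$ lies in $\Omega$. Every point of $\{y\}\times A$ is generic for $\mu=(t\delta_{i^\infty}+(1-t)\delta_{j^\infty})\times\mu_A$. Hence $\dim_uG_\mu=\log2/\mu(u)$ for every $\mu$ on the boundary of the triangle. On the intersection of the triangle with $\{\Phi=\alpha\}$, the affine function $\mu(u)$ attains its minimum at such a boundary point. Therefore $\dim_uK_\alpha=\SSS(\alpha)$ for all $\ph$, all $\psi,u>0$ and all $\alpha\in I$. On the other hand, for $\ph=y_0$ and $\psi=u=1$, no ergodic measure has $\Phi=\frac12$.

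\section{Proofs}\label{sec:proofs}

We use Shannon's inequality in the following form. If the atoms of a finite partition $\mathcal A$ have weights $p\ge0$ with sum at most $1$, then
\begin{equation}\label{eqn:shannon}
H_m(\mathcal A)\le-\int\log p(\mathcal A(x))\,dm(x).
\end{equation}
We also use that $h(\mu)$ is the integral of $h$ over the ergodic decomposition of $\mu$~\cite[Theorem 8.4]{Wal82}. In particular, $\mu$ is a $D_h$-limit of finite convex combinations of its ergodic components, which may be taken from any set of full measure.

\subsection{Proof of Theorem~\ref{thm:general}}

Call $\rho\in\M$ \emph{admissible} if it satisfies~\eqref{eqn:adm}. Fix $\eta>0$. Choose $r>0$ such that $4r<\delta$ and $|\xi(x)-\xi(y)|\le\eta$ whenever $d(x,y)\le2r$. Put
\[
w_a(x,n)=\exp\big(S_n\xi(x)-n(s-a\eta)\big).
\]
Then $w_a(x,n)=e^{-n\eta}w_{a+1}(x,n)$, and $w_a(x,n)\le w_{a+1}(y,n)$ if $d_n(x,y)\le2r$.

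\begin{lemma}\label{lem:frostman}
There is $c\in(0,1]$ such that, for every admissible $\rho$, the closed set
\[
A(\rho)=\{x\mid\rho(B(x,n,r))\le w_3(x,n)\text{ for all }n\ge1\}
\]
satisfies $\rho(A(\rho))\ge c$.
\end{lemma}

\begin{proof}
The set is closed because $x\mapsto\rho(B(x,n,r))$ is lower semi-continuous. Call $B(x,n,r)$ heavy if its measure exceeds $w_3(x,n)$. For $n=1,2,\dots$ in turn, select heavy balls of order $n$, each disjoint from all balls selected before, for as long as possible. Each stage is finite because $\inf_xw_3(x,n)>0$. The selected balls $B(x_i,n_i,r)$ satisfy $\sum_iw_3(x_i,n_i)\le1$. Every heavy ball meets a selected ball of no greater order, so the balls $B(x_i,n_i,2r)$ cover $X\setminus A(\rho)$.

Take finitely many of these doubled balls, call them \emph{main letters}, and let $W$ be their union. Give $B(x_i,n_i,2r)$ length $n_i$ and weight $e^{-\eta}w_3(x_i,n_i)$. This weight is at least $w_1(y,n_i)$ for every $y$ in the ball. Also fix a cover of $X$ by $q$ balls of radius $2r$, called \emph{spare letters}. Give each length $1$ and weight $(1-e^{-\eta})/q$. Choose $b\ge\eta$, independent of $\rho$, such that this weight is at least $e^{-b}w_1(y,1)$ for all $y$. The weights of all letters sum to at most $1$.

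Read the orbit of $x$ as follows. At the current point, write the first main letter containing it or, if there is none, the first spare letter containing it. Then advance by the length of that letter. Stop as soon as the total length $\tau$ is at least $n$.

No resulting word is a proper prefix of another. So the weights of the words, defined as products of the weights of their letters, sum to at most $1$. The points with a given word form a set of $d_n$-diameter at most $4r<\delta$. The word of $x$ has weight at least
\[
w_1(x,\tau)\exp\big(-bS_n\mathbf 1_{X\setminus W}(x)\big),
\]
and $\tau-n$ is bounded independently of $x$ and $n$. By~\eqref{eqn:shannon} and invariance,
\[
H^\delta_n(\rho)\le n\big(s-\eta-\rho(\xi)+b\rho(X\setminus W)\big)+O(1).
\]
Admissibility now gives $\rho(X\setminus W)\ge\eta/b$. Letting $W$ increase to the union of all the doubled balls proves the lemma with $c=\eta/b$.
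\end{proof}

The point of the next lemma is that $N$ does not depend on $j$.

\begin{lemma}\label{lem:transfer}
Let $\mu$ be ergodic, $\nu\in\M$ and $0<\eps<c^2/9$. Suppose that admissible measures $\rho_j$ converge weak* to $\sigma=(1-\eps)\mu+\eps\nu$. Let $m\ll\mu$ be a finite measure with $m(X)>c/2$. Then, after passing to a subsequence, there are an integer $N$, a measure $m'\le m$ with $m'(X)>c/2$, and measures $m'_j\ll\rho_j$ converging weak* to $m'$, such that for all $j$ and all $n\ge N$,
\begin{align}
D(\E_n(x),\mu)&<2\sqrt\eps&&\text{for $m'_j$-a.e.\ }x,\label{eqn:close}\\
m'_j(\bar B(y,n,r/3))&\le w_5(y,n)&&\text{for all }y\in X.\label{eqn:small}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: sets on which all times are controlled.}
By the ergodic theorem, there is $\ell$ such that the continuous function $F(x)=D(\E_\ell(x),\mu)$ has $\mu(F)<\eps$. Then $\sigma(F)<2\eps$, so we may assume that $\rho_j(F)<2\eps$ for all $j$. Consider the compact sets
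\[
A_j=A(\rho_j)\cap\{x\mid S_nF(x)\le n\sqrt\eps\text{ for all }n\ge1\}.
\]
Lemma~\ref{lem:frostman} and the maximal ergodic inequality give $\rho_j(A_j)\ge c-2\sqrt\eps>\eps$.

We have $D(\E_n(f^ix),\E_n(x))\le i/n$ and $\frac1n\sum_{i<n}\E_\ell(f^ix)=\frac1\ell\sum_{i<\ell}\E_n(f^ix)$. By convexity of $D$, it follows that
\begin{equation}\label{eqn:Aj}
D(\E_n(f^ix),\mu)\le\sqrt\eps+(\ell+i)/n\qquad(x\in A_j,\ i\ge0,\ n\ge1).
\end{equation}

\emph{Step 2: covering $m$.}
Let $\lambda_j=\rho_j|_{A_j}$, and pass to a subsequence along which $\lambda_j\to\lambda$. Then $\lambda\le\sigma$ and $\lambda(X)>\eps$. The part of $\lambda$ singular to $\mu$ is at most $\eps\nu$. Hence $\lambda\ge p\mu$ for some Borel function $0\le p\le1$ with $\mu(p)>0$.

Let $U$ be the isometry $g\mapsto g\circ f$ of $L^2(\mu)$, so that $f^i_*(p\mu)=(U^{*i}p)\mu$. The contraction $U^*$ has the same fixed vectors as $U$, namely the constants. By the mean ergodic theorem, $p_L=\frac1L\sum_{i<L}U^{*i}p$ converges in $L^2(\mu)$ to $\mu(p)>0$. Thus $\mu\{p_L=0\}\to0$, and so $m\{p_L=0\}\to0$. We can therefore fix $L$, and then $C$, such that
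\[
m'=\min\{dm/d\mu,\ Cp_L\}\,\mu
\]
has mass greater than $c/2$.

The measures $\lambda_j^L=\frac1L\sum_{i<L}f^i_*\lambda_j$ satisfy $\lambda_j^L\le\rho_j$. They converge to a measure $\lambda^L\ge p_L\mu$. So $m'=g\lambda^L$ with $0\le g\le C$. Approximate $g$ in $L^1(\lambda^L)$ by continuous functions with values in $[0,C]$. A diagonal argument then gives measures $m'_j\le C\lambda_j^L$ with $m'_j\to m'$.

\emph{Step 3: the estimates.}
The measure $m'_j$ is carried by $\bigcup_{i<L}f^iA_j$. So~\eqref{eqn:Aj} gives~\eqref{eqn:close} for $n>(\ell+L)/\sqrt\eps$.

Partition $X$ into finitely many Borel sets of $d_L$-diameter less than $r$, and let $i<L$. If one of these sets meets $A_j\cap f^{-i}\bar B(y,n,r/3)$ at a point $x$, then the whole intersection lies in $B(x,n+i,r)$. Its $\rho_j$-measure is thus at most
\[
w_3(x,n+i)=w_3(x,i)\,w_3(f^ix,n)\le w_3(x,i)\,w_4(y,n).
\]
Summing over the partition and averaging over $i$ gives
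\[
m'_j(\bar B(y,n,r/3))\le C'w_4(y,n)=C'e^{-n\eta}w_5(y,n),
\]
where $C'$ does not depend on $j$, $y$ or $n$. This gives~\eqref{eqn:small} for large $n$.
\end{proof}

\subsubsection*{The itinerary}
Let $D_*$ be the metric chosen in the theorem. Since $\K$ is a continuum, there are $\kappa_i\in\K$ that accumulate at every point of $\K$ and satisfy $D_*(\kappa_i,\kappa_{i+1})\to0$. Form a sequence $\nu_0,\nu_1,\dots$ by repeating each $\kappa_i$ in turn until the running mean $\omega_k=\frac1k\sum_{l<k}\nu_l\in Y$ is within $1/i$ of $\kappa_i$. While $\kappa_{i+1}$ is being repeated, the mean stays within $1/i+D_*(\kappa_i,\kappa_{i+1})$ of it. So $D_*(\omega_k,\K)\to0$, and $(\omega_k)$ accumulates at every point of $\K$.

Put $\eps_k=1/(k+1)$ and $E_k=\{\rho\in E\mid D_*(\rho,\omega_k)<1/k\}$. These sets are non-empty, and every sequence $\mu_k\in E_k$ has weak* limit set $\K$. If $\mu\in E_k$, then $\sigma=(1-\eps_k)\mu+\eps_k\nu_k$ lies in $Y$ and
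\[
D_*(\sigma,\omega_{k+1})=\tfrac k{k+1}D_*(\mu,\omega_k)<\tfrac1{k+1}.
\]
Hence $\sigma$ is a limit of elements of $E_{k+1}$. Fix $k_0$ such that, for $k\ge k_0$, we have $\eps_k<c^2/9$ and every element of $E_k$ is admissible.

\subsubsection*{The induction}
For $k\ge k_0$ we construct $\mu_k\in E_k$, finite measures $m_k\ll\mu_k$, and integers $N_{k_0}<\dots<N_{k-1}$ with the following properties.
\begin{itemize}
\item[(a)] $m_k(X)>c/2$.
\item[(b)] $\sup_{y\in X,\,n\ge1}m_k(\bar B(y,n,r/3))/w_5(y,n)<2$.
\item[(c)] For $m_k$-a.e.\ $x$, we have $D(\E_n(x),\mu_i)<2\sqrt{\eps_i}$ whenever $k_0\le i<k$ and $N_i\le n<N_{i+1}$. Here $N_k$, which is not yet defined, is read as $\infty$.
\end{itemize}
To start, take any $\mu_{k_0}\in E_{k_0}$ and let $m_{k_0}$ be its restriction to $A(\mu_{k_0})$. A ball $\bar B(y,n,r/3)$ that meets this set at $x$ lies in $B(x,n,r)$, so (b) holds. Property (a) follows from Lemma~\ref{lem:frostman}, and (c) is vacuous.

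Given stage $k$, choose $\rho_j\in E_{k+1}$ converging to $(1-\eps_k)\mu_k+\eps_k\nu_k$. Apply Lemma~\ref{lem:transfer} with $m=m_k$, and take $N_k\ge N$ larger than all previous $N_i$. With this finite value of $N_k$, the inequalities in (c) define an open set $O$. Since $m'(X\setminus O)=0$, the restrictions $m'_j|_O$ still converge to $m'$.

Put $\mu_{k+1}=\rho_j$ and $m_{k+1}=m'_j|_O$ for a large $j$. Then (a) holds, and (c) follows from the definition of $O$ and~\eqref{eqn:close}. For $n\ge N_k$ the ratio in (b) is at most $1$, by~\eqref{eqn:small}. For each of the finitely many $n<N_k$, the ratio $m(\bar B(y,n,r/3))/w_5(y,n)$ is jointly upper semi-continuous in $(m,y)$, so its maximum over $y$ is upper semi-continuous in $m$. This maximum is less than $2$ at $m'\le m_k$, and hence also at $m'_j|_O$ for large $j$. This completes the induction.

\subsubsection*{The limit}
The masses of the $m_k$ are bounded, by (b) with $n=1$. Let $m_\infty$ be a weak* limit point. Then $m_\infty(X)\ge c/2$, and $m_\infty(B(y,n,r/3))\le2w_5(y,n)$ for all $y$ and $n$, since these balls are open. By (c), $m_\infty$ is carried by the compact set
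\[
Z=\{x\mid D(\E_n(x),\mu_i)\le2\sqrt{\eps_i}\text{ whenever }i\ge k_0,\ N_i\le n<N_{i+1}\},
\]
which is contained in $G_\K$. Every cover of $Z$ by balls $B(y_i,n_i,r/3)$ therefore satisfies $\sum_iw_5(y_i,n_i)\ge c/4$. Thus $G_\K\neq\emptyset$ and $P_{G_\K}(\xi)\ge s-5\eta$. Since $\eta$ was arbitrary, the theorem follows.\qed

\subsection{Proof of Theorem~\ref{thm:spectrum}}

We begin with an upper bound, which holds for every system.

\begin{lemma}\label{lem:upper}
If for every $x\in Z$ there is $\mu\in V(x)$ with $h(\mu)+\mu(\xi)\le t$, then $P_Z(\xi)\le t$.
\end{lemma}

\begin{proof}
Fix $\delta>0$ and $t'>t$. By Proposition~\ref{prop:scale}(1), each such $\mu$ is the centre of a closed $D$-ball $\mathcal N$ of probability measures such that $h^\delta(\lambda)+\lambda(\xi)<t'$ for all $\lambda\in\mathcal N\cap\M$. The interiors of countably many of these balls cover all such $\mu$. By countable stability of $P_{(\cdot)}(\xi,\delta)$, it suffices to treat the set $Z'$ of points with $\E_n(x)\in\mathcal N$ infinitely often, for one ball $\mathcal N$.

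Let $\Gamma_n$ be a maximal subset of $\{x\mid\E_n(x)\in\mathcal N\}$ with pairwise $d_n$-distances at least $\delta$, and let $\Lambda_n=\sum_{x\in\Gamma_n}e^{S_n\xi(x)}$. When $\Gamma_n\neq\emptyset$, the measure $m_n=\Lambda_n^{-1}\sum_{x\in\Gamma_n}e^{S_n\xi(x)}\delta_x$ satisfies
\[
\log\Lambda_n=H_n^\delta(m_n)+m_n(S_n\xi),\qquad \frac1n\sum_{i<n}f^i_*m_n\in\mathcal N.
\]
Proposition~\ref{prop:scale}(2) gives $\varlimsup\frac1n\log\Lambda_n<t'$, so $\sum_n\Lambda_ne^{-nt'}<\infty$. For every $N$, the balls $B(x,n,\delta)$ with $n\ge N$ and $x\in\Gamma_n$ cover $Z'$. Hence $P_{Z'}(\xi,\delta)\le t'$.
\end{proof}

If $x\in K_{\alpha,\beta}$, then $V(x)\subset\M^+$ contains a measure with $\Phi=\alpha$ and one with $\Phi=\beta$. Lemma~\ref{lem:upper}, applied to the potentials $-tu$, gives the upper bound in~\eqref{eqn:spectrum}. It also gives $\dim_u\hat X\le\sup\SSS$.

For the lower bound we use the metric $D_h$. The graph of $h$ is a $G_\delta$ subset of the compact set $\{(\mu,a)\mid0\le a\le h(\mu)\}$, so $(\M,D_h)$ is a Polish space. Let $Y$ be the $D_h$-closure of $\C$. It is convex and Polish. By entropy density and upper semi-continuity, its ergodic elements are $D_h$-dense in it.

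For $\alpha\in\inter I_\C$, let $Y_\alpha=\{\mu\in Y\mid\mu(\ph-\alpha\psi)=0\}$. Fix $\nu^+,\nu^-\in\C$ that give $\ph-\alpha\psi$ integrals of opposite signs. Mixing any $\rho\in Y$ with the appropriate one of them produces
\begin{equation}\label{eqn:correct}
\rho^*=(1-a(\rho))\rho+a(\rho)\nu^\pm\in Y_\alpha.
\end{equation}
If $\rho\to\mu\in Y_\alpha$, then $a(\rho)\to0$ and $\rho^*\to\mu$.

The functions $e_\delta=h-h^\delta$ are non-negative, affine and $D_h$-lower semi-continuous, and they decrease to $0$ as $\delta\downarrow0$. Given $\eta>0$, call $\mu\in Y$ \emph{good} if there is $\delta$ such that $e_\delta\le\eta$ on a neighbourhood of $\mu$ in $Y$. The set $\mathcal G$ of good measures is open in $Y$.

\begin{lemma}\label{lem:good}
The set $\mathcal G$ is dense in $Y$, and $\mathcal G\cap Y_\alpha$ is dense in $Y_\alpha$ for each $\alpha\in\inter I_\C$. For every convex open $W_0\subset Y$, the set $\mathcal G\cap W_0$ is connected.
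\end{lemma}

\begin{proof}
The closed sets $\{e_{1/k}\le\eta/2\}$ cover $Y$. By Baire's theorem, every non-empty Polish subspace of $Y$ has a non-empty relatively open subset on which $e_\delta\le\eta/2$ for some $\delta$. Applied to open subsets of $Y$, this shows that $\mathcal G$ is dense.

Applied to open subsets of $Y_\alpha$, it gives a dense set of $\mu\in Y_\alpha$ such that some $e_\delta$ is at most $\eta/2$ near $\mu$ in $Y_\alpha$. For $\rho\in Y$ close to such a $\mu$, we have $e_\delta(\rho)\le e_\delta(\rho^*)/(1-a(\rho))\le\eta$. So $\mu$ is good.

Now suppose that $\mathcal G\cap W_0$ is the disjoint union of non-empty open sets $O_1$ and $O_2$. Their closures $F_1,F_2$ in $W_0$ cover the connected set $W_0$. So $F=F_1\cap F_2$ is non-empty, and it contains no good measure. Since $F$ is Polish, there are $\delta>0$ and an open ball $W\subset W_0$ meeting $F$ such that $e_\delta\le\eta/2$ on $F\cap W$.

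Every segment from $F_1\cap W$ to $F_2\cap W$ meets $F\cap W$. As $e_\delta$ is affine, it cannot exceed $\eta/2$ at both ends of such a segment. After relabelling, we may therefore assume that $e_\delta\le\eta/2$ on all of $F_1\cap W$.

Choose $\nu\in O_1\cap W$, and let $\mu$ be the first point of $F_2$ on a segment from $\nu$ to a point of $F\cap W$. Then $\mu\in F$, and $\frac12(\mu+\nu)$ lies in the open set $W\setminus F_2\subset F_1$. For all $\rho\in Y$ near $\mu$, the point $\frac12(\rho+\nu)$ lies in that set too. Hence
\[
e_\delta(\rho)\le2e_\delta\big(\tfrac12(\rho+\nu)\big)\le\eta.
\]
So $\mu\in F$ is good, which is a contradiction.
\end{proof}

Let $t<\min\{\SSS_\C(\alpha),\SSS_\C(\beta)\}$. Choose $\eta>0$ so small that the convex open set
\[
W=\{\mu\in Y\cap\M^+\mid h(\mu)-t\mu(u)>2\eta\}
\]
meets both $Y_\alpha$ and $Y_\beta$. Choose good measures $\mu_\alpha\in W\cap Y_\alpha$ and $\mu_\beta\in W\cap Y_\beta$.

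If $\alpha=\beta$, let $\K=\{\mu_\alpha\}$. Otherwise, the open segment from $\mu_\alpha$ to $\mu_\beta$ lies in the convex open set $W_0=W\cap\{\alpha<\Phi<\beta\}$, and its points near either end are good. The set $\mathcal G\cap W_0$ is open and connected, and balls are convex, so any two of its points are joined by a polygonal path inside it. Joining the two short end segments in this way gives a path $\K$ from $\mu_\alpha$ to $\mu_\beta$.

In both cases $\K\subset\mathcal G\cap W$ is a $D_h$-continuum with $\Phi(\K)=[\alpha,\beta]$, so $G_\K\subset K_{\alpha,\beta}$. By compactness, a single $\delta$ satisfies $e_\delta\le\eta$ near $\K$. Hence $h^\delta(\rho)-t\rho(u)\ge\eta$ for $\rho\in Y$ near $\K$. Theorem~\ref{thm:general} gives $P_{K_{\alpha,\beta}}(-tu)>0$. Since this holds for every such $t$, the lower bound in~\eqref{eqn:spectrum} follows.

Suppose next that $\inter I_\C\ne\emptyset$ and $t<\sup\SSS_\C$. Take $\mu,\nu\in\C\cap\M^+$ with $h(\mu)>t\mu(u)$ and $\Phi(\nu)\ne\Phi(\mu)$. Two points of the segment $(\mu,\nu)$ close to $\mu$ give values $\alpha<\beta$ in $\inter I_\C$ at which $\SSS_\C>t$. This proves the bound for the irregular set.

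Finally, let $\C=\M$ and $t<\sup\SSS$. Entropy density gives an ergodic $\rho\in\M^+$ and $\delta>0$ with $h^\delta(\rho)>t\rho(u)$. Theorem~\ref{thm:general} with $Y=\{\rho\}$ gives $P_{\hat X}(-tu)>0$. Hence $\dim_u\hat X=\sup\SSS$.\qed

\subsection{Proof of Theorem~\ref{thm:sat}}

Lemma~\ref{lem:upper} gives the inequality $\le$ in~\eqref{eqn:sat}. Let $s$ be less than the right-hand side, and let $\eta>0$. The set $Y=\{\mu\in\C\mid h(\mu)+\mu(\xi)>s\}$ is convex and contains $\K$. By entropy density, the set $E$ of its ergodic elements is $D$-dense in it. By (U), there is $\delta$ with $h^\delta(\rho)+\rho(\xi)\ge s-\eta$ on $E$. Theorem~\ref{thm:general} gives $P_{G_\K}(\xi)\ge s-\eta$, which proves~\eqref{eqn:sat}.

Now let $\alpha\le\beta$ lie in $I_\C$, and let $t<\min\{\SSS_\C(\alpha),\SSS_\C(\beta)\}$. Choose measures in $\C\cap\M^+$ with $\Phi=\alpha$ and $\Phi=\beta$ at which $h(\mu)-t\mu(u)>0$. Let $\K$ be the segment joining them. Then $G_\K\subset K_{\alpha,\beta}$, and $P_{G_\K}(-tu)>0$ by~\eqref{eqn:sat}. The upper bound in~\eqref{eqn:spectrum} was proved above without any hypotheses.\qed

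\subsection{Proof of Theorem~\ref{thm:app}}

We need a version of the entropy density theorem of~\cite{PS05} that loses arbitrarily little in the scale.

\begin{lemma}\label{lem:app}
Suppose that $f$ has the approximate product property. Let $\mu_1,\mu_2$ be ergodic, $\sigma=\frac12(\mu_1+\mu_2)$, $0<\delta'<\delta$ and $\eta>0$. Then there is an ergodic $\rho$ with $D(\rho,\sigma)\le\eta$ and $h^{\delta'}(\rho)\ge h^\delta(\sigma)-\eta$.
\end{lemma}

\begin{proof}
Fix a Borel partition $\mathcal Q$ into at most $q$ sets of diameter less than $\delta'$, where $q\ge2$. Let $\theta>0$ be small, with $\delta'+4\theta<\delta$. Let $n$ be large, and write $h_i=h^\delta(\mu_i)$.

We first find finitely supported probability measures $p_i$ on the sets $T_i=\{x\mid D(\E_n(x),\mu_i)<\theta\}$ such that
\begin{equation}\label{eqn:pi}
p_i(S)\le e^{-n(h_i-\theta)}\quad\text{if $S$ has $d_n$-diameter less than }\delta-2\theta.
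\end{equation}
This is trivial if $h_i\le\theta$. Otherwise, remove from $X$ disjoint Borel sets of $d_n$-diameter less than $\delta$ and $\mu_i$-measure greater than $e^{-n(h_i-\theta/2)}$, for as long as possible. Let $R_i$ be what remains. Partitioning $R_i$ by $\bigvee_{j<n}f^{-j}\mathcal Q$ gives
\[
nh_i\le H_n^\delta(\mu_i)\le\log2+n(h_i-\theta/2)+\mu_i(R_i)\,n\log q.
\]
So $\mu_i(R_i\cap T_i)\ge\theta/(4\log q)$ for large $n$. The normalised restriction of $\mu_i$ to $R_i\cap T_i$ then gives mass at most $e^{-n(h_i-\theta)}$ to every Borel set of $d_n$-diameter less than $\delta$. Cut $R_i\cap T_i$ into finitely many pieces of $d_n$-diameter less than $\theta$, and move the mass of each piece to one of its points. This gives $p_i$.

Choose $x_1,\dots,x_{2k}$ independently, with laws alternating between $p_1$ and $p_2$. Extend each such string periodically, and fix a point $z$ and times $t_i$ as in~\eqref{eqn:app}. Let $m_k$ be the law of $z$, and put $n_k=\lceil2kn(1+\theta)\rceil$.

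The \emph{record} of a string lists, for each $i\le 2k$, the gap $t_{i+1}-t_i$, the exceptional times $j$ in~\eqref{eqn:app}, and the atom of $\mathcal Q$ containing $f^jx_i$ at each exceptional time. There are at most $e^{2kn\kappa}$ records, where
\[
\kappa=\tfrac1n\log(\theta n+1)-\theta\log\theta-(1-\theta)\log(1-\theta)+\theta\log q.
\]
Suppose that two strings have the same record and that their points satisfy $d_{n_k}(z,z')<\delta'$. Then $d_n(x_i,x_i')\le\delta'+2\theta<\delta-2\theta$ for all $i\le2k$. By~\eqref{eqn:pi} and independence, every set of $d_{n_k}$-diameter less than $\delta'$ has $m_k$-measure at most $\exp(-2kn(h^\delta(\sigma)-\theta-\kappa))$. By Proposition~\ref{prop:scale}(2), any limit point $\lambda$ of $\frac1{n_k}\sum_{i<n_k}f^i_*m_k$ satisfies
\[
h^{\delta'}(\lambda)\ge\frac{h^\delta(\sigma)-\theta-\kappa}{1+\theta}\ge h^\delta(\sigma)-\eta,
\]
provided $\theta$ is small and $n$ is large.

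Apart from a proportion $O(\theta+n/L)$ of its times, any stretch of length $L$ in the orbit of $z$ stays $\theta$-close to equally many orbit segments from $T_1$ and from $T_2$. So if $\theta$ is small and $L/n$ is large, every $z$ lies in the compact forward invariant set
\[
\Lambda=\{x\mid D(\E_L(f^jx),\sigma)\le\eta\text{ for all }j\ge0\}.
\]
The invariant measures on $\Lambda$ include $\lambda$, and by convexity of $D$ they are all within $\eta$ of $\sigma$. The affine upper semi-continuous function $h^{\delta'}$ attains its maximum over them at an extreme point, which is the required $\rho$.
\end{proof}

Let $\mu\in\M$ have ergodic decomposition $\tau$, and let $s<h(\mu)+\mu(\xi)$. By monotone convergence, there is $\delta_0$ such that $a_0=\int h^{2\delta_0}\,d\tau$ satisfies $a_0+\mu(\xi)>s$. Let
\[
\Gamma_0=\{(\rho,a)\in\M\times\RR\mid\rho\text{ ergodic},\ a\le h^\delta(\rho)\text{ for some }\delta>\delta_0\}.
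\]
By Lemma~\ref{lem:app}, its closure $\Gamma$ contains the midpoint of any two points of $\Gamma_0$. So $\Gamma$ is convex, and it contains the barycentre $(\mu,a_0)$.

Let $E$ and $Y$ be the projections to $\M$ of the parts of $\Gamma_0$ and $\Gamma$ where $a+\rho(\xi)>s$. Then $Y$ is convex and contains $\mu$, the set $E$ is $D$-dense in $Y$, and~\eqref{eqn:adm} holds on $E$ at scale $\delta_0$. Theorem~\ref{thm:general} gives $P_{G_\mu}(\xi)\ge s$, and Lemma~\ref{lem:upper} gives the matching upper bound. The last assertion follows because $G_\mu\subset K_\alpha$ whenever $\mu\in\M^+$ and $\Phi(\mu)=\alpha$.\qed

\subsection{Proofs of Proposition~\ref{prop:thermo} and Corollary~\ref{cor:local}}

We use Edwards' separation theorem~\cite[Theorem II.3.10]{Alf71}. It states that if $l\le l'$ are bounded functions on a compact Choquet simplex, with $l$ convex and upper semi-continuous and $l'$ concave and lower semi-continuous, then $l\le a\le l'$ for some continuous affine function $a$.

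Every continuous affine $a$ on $\M$ has the form $a(\mu)=\mu(g)$ with $g\in C(X)$, and $g$ can be chosen with values in any given neighbourhood of $a(\M)$. To see this, note that replacing $g$ by $\frac1nS_ng$ does not change its integrals, and for large $n$ brings its values close to their range. Functions of the form $\mu\mapsto\mu(g)$ are uniformly dense among continuous affine functions~\cite[Corollary I.1.5]{Alf71}. Write $a$ as an absolutely convergent series of them, average each $g$ so that the norms are summable, and add.

\begin{proof}[Proof of Proposition~\ref{prop:thermo}]
The function $\Delta(\mu)=P(\xi)-h(\mu)-\mu(\xi)$ is non-negative, affine and lower semi-continuous. Let $J$ be the convex hull of finitely many ergodic measures with $\Delta<R$, and let $\sigma\in J$. It suffices to show that $\sigma$ is a $D_h$-limit of ergodic measures. Indeed, these will eventually have $\Delta<R$, and such measures $\sigma$ are $D_h$-dense in $\C(\xi,R)$.

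The set $J$ is a closed face of $\M$ on which $\Delta$ is continuous. So Edwards' theorem applies to $l=\Delta\mathbf 1_J$ and $l'=\min\{\Delta,\max_J\Delta\}$. It gives $g\in C(X)$ with $\osc g<R$ and $\mu(g)\le\Delta(\mu)$ on $\M$, with equality on $J$. Hence $\sigma$ is an equilibrium state of $\zeta_0=\xi+g$.

Fix $G\in\mathcal D^k$, viewed as a function $X\to\RR^k$. Choose $\tau>0$ so that $\osc(\zeta+q\cdot G-\xi)<R$ whenever $\|\zeta-\zeta_0\|\le\tau$ and $|q|\le\tau$. Given $0<\eta<\tau$, choose $\zeta\in\mathcal D$ with $\|\zeta-\zeta_0\|\le\eta$. For $|q|\le\tau$, let $\rho_q$ be the unique equilibrium state of $\zeta+q\cdot G$, which is ergodic, and put
\[
\Pi(q)=P(\zeta+q\cdot G)-q\cdot\sigma(G).
\]
Since $h$ is upper semi-continuous, the tangent functionals to $P$ are the equilibrium states~\cite[Theorem 9.15]{Wal82}. So $\Pi$ is differentiable, with gradient $\rho_q(G)-\sigma(G)$. Moreover,
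\[
\Pi(q)\ge h(\sigma)+\sigma(\zeta)\ge \Pi(0)-2\eta.
\]
Therefore $\Pi(q)+3\eta|q|^2/\tau^2$ attains its minimum over $|q|\le\tau$ at an interior point $q$. At that point $|\rho_q(G)-\sigma(G)|\le6\eta/\tau$. Comparing $\rho_q$ with $\sigma$ in the variational principle for $\zeta+q\cdot G$ then gives
\[
h(\rho_q)+\rho_q(\zeta_0)\ge h(\sigma)+\sigma(\zeta_0)-8\eta.
\]
Let $\eta\to0$, and then let $G$ exhaust a countable dense subset of $\mathcal D$. We obtain ergodic measures $\rho_j\to\sigma$ with $\varliminf h(\rho_j)\ge h(\sigma)$. By upper semi-continuity, they converge in $D_h$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:local}]
Let $\mu$ attain the supremum defining $\SSS(\alpha)$. Then $h(\mu)+\mu(\xi)=0=P(\xi)$, so $\mu$ and almost all its ergodic components are equilibrium states of $\xi$. They lie in $\C=\C(\xi,R)$, and so $\SSS_\C(\alpha)=\SSS(\alpha)$.

If $\alpha\in\inter I_\C$, apply Theorem~\ref{thm:spectrum}. Otherwise $\nu\mapsto\nu(\ph-\alpha\psi)$ does not change sign on $\C$. Almost every component $e$ of $\mu$ then has $\Phi(e)=\alpha$ and $h(e)=\SSS(\alpha)e(u)$. Theorem~\ref{thm:general} with $Y=\{e\}$ gives $\dim_uG_e\ge\SSS(\alpha)$, and $G_e\subset K_\alpha$.
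\end{proof}

\subsection{Proof of Theorem~\ref{thm:converse}}

Suppose that $\M$ is entropy dense and $\alpha\in\inter I$. We use the notation of~\eqref{eqn:correct} with $Y=\M$. The sets
\[
U_n=\Big\{\mu\in Y_\alpha\;\Big|\;\int D(\E_\ell(x),\mu)\,d\mu(x)<\frac1n\text{ for some }\ell\Big\}
\]
are open in $Y_\alpha$. If $\rho$ is ergodic and $2a(\rho)<1/n$, then $\rho^*\in U_n$ by the ergodic theorem. So each $U_n$ is $D_h$-dense in $Y_\alpha$, and by Baire's theorem so is $\bigcap_nU_n$. By convexity, the integral above is at least the mean distance from $\mu$ to its ergodic components. Thus $\bigcap_nU_n$ consists of ergodic measures, and~\eqref{eqn:cvp} follows.

Conversely, assume~\eqref{eqn:cvp}, and let $Y$ be the $D_h$-closure of the set of ergodic measures. It suffices to show that $Y$ contains the segment $J$ joining any two distinct ergodic measures $\mu_1,\mu_2$. For then $Y$ is closed and convex, and so equals $\M$.

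Apply Edwards' theorem to $l=h+D(\cdot,J)$ and to the function $l'$ that equals $h$ on $J$ and $\htop(f)+1$ elsewhere. We obtain $v\in C(X)$ with
\begin{equation}\label{eqn:v}
\mu(v)\ge h(\mu)+D(\mu,J)\ \text{ on }\M,\qquad\mu(v)=h(\mu)\ \text{ on }J.
\end{equation}
Let $\sigma\in J$ be different from $\mu_1$ and $\mu_2$. There are three cases.

\emph{Case 1: $h(\mu_1)\ne h(\mu_2)$.} Take $\ph=v$, $\psi=u=1$ and $\alpha=\sigma(v)=h(\sigma)\in\inter I$. By~\eqref{eqn:cvp}, there are ergodic $\rho_j$ with $\rho_j(v)=\alpha$ and $\varliminf h(\rho_j)\ge\alpha$. By~\eqref{eqn:v}, $D(\rho_j,J)\to0$ and $h(\rho_j)\to\alpha$. The only point of $J$ where $v$ has integral $\alpha$ is $\sigma$. So $\rho_j\to\sigma$ in $D_h$.

\emph{Case 2: $h(\mu_1)=h(\mu_2)$ and $h$ is not constant.} Choose an ergodic $\mu_3$ with a different entropy. Applying Case 1 to points of $[\mu_2,\mu_3]$ near $\mu_2$, we find ergodic measures $\mu_2'$ arbitrarily $D_h$-close to $\mu_2$ with $h(\mu_2')\ne h(\mu_1)$. By Case 1 again, $[\mu_1,\mu_2']\subset Y$. Letting $\mu_2'\to\mu_2$ gives $J\subset Y$.

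\emph{Case 3: $h$ is constant.} The constant is positive, so after averaging we may assume that $v>0$. Take $u=v$, $\psi=1$, any $\ph$ with $\mu_1(\ph)\ne\mu_2(\ph)$, and $\alpha=\sigma(\ph)$. Then $\SSS(\alpha)=1$, so there are ergodic $\rho_j$ with $\rho_j(\ph)=\alpha$ and $h(\rho_j)/\rho_j(v)\to1$. By~\eqref{eqn:v}, $D(\rho_j,J)\to0$, and hence $\rho_j\to\sigma$.

Cases 1 and 2 use only $\psi=u=1$. The last assertion of the theorem follows from Theorem~\ref{thm:sat}.\qed

\section{Background material on entropy at a fixed scale}\label{sec:background}

\begin{proof}[Proof of Proposition~\ref{prop:scale}]
Suppose that $X$ can be partitioned into $q$ Borel sets of diameter less than $\delta$. Then $H^\delta_n\le n\log q$, and $H_n^\delta$ is non-decreasing in $n$. Joining partitions gives
\begin{equation}\label{eqn:subadd}
H^\delta_{n+l}(m)\le H^\delta_n(m)+H^\delta_l(f^n_*m),
\end{equation}
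so the limit defining $h^\delta$ exists and equals the infimum.

(1) As an infimum of concave functions, $H_n^\delta$ is concave. Let $m=am_1+(1-a)m_2$, and let $\mathcal A_1,\mathcal A_2$ be partitions allowed in the definition of $H_n^\delta$. Give $A\in\mathcal A_i$ the weight $m_i(A)/2$, and assign each $x$ to the heavier of $\mathcal A_1(x)$ and $\mathcal A_2(x)$. By~\eqref{eqn:shannon},
\[
H_n^\delta(m)\le aH_{m_1}(\mathcal A_1)+(1-a)H_{m_2}(\mathcal A_2)+\log2.
\]
So $h^\delta$ is affine.

Given $m$ and an allowed partition, approximate its atoms from inside by compact sets. Enlarge these to disjoint open sets with $m$-null boundaries and $d_n$-diameter less than $\delta$. Cut the remainder by a fixed allowed partition with null boundaries. This changes the entropy arbitrarily little. The entropy of a partition with $m$-null boundaries is continuous at $m$, so $H_n^\delta$ is upper semi-continuous. Hence so is $h^\delta$.

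Clearly $h^\delta\le h$, and $h^\delta$ increases as $\delta$ decreases. Given a finite partition $\mathcal P$, choose compact subsets of its atoms whose union $C$ has $\mu$-measure close to $1$. Let $\delta$ be less than their mutual distances. Let $\mathcal P'$ consist of $C$ and the sets $B\setminus C$ for $B\in\mathcal P$. For every allowed $\mathcal A$, the partition $\mathcal A\vee\bigvee_{i<n}f^{-i}\mathcal P'$ refines $\bigvee_{i<n}f^{-i}\mathcal P$. So $h(\mu,\mathcal P)\le h^\delta(\mu)+H_\mu(\mathcal P')$, and the last term is arbitrarily small. Thus $h^\delta\uparrow h$.

(2) Cut $[0,n)$ into blocks of length $L$, starting at each of the $L$ possible offsets. Applying~\eqref{eqn:subadd}, averaging over the offsets, and using concavity, we get
\[
H_n^\delta(m)\le L\log q+\frac1L\sum_{i<n}H^\delta_L(f^i_*m)\le L\log q+\frac nLH_L^\delta\Big(\frac1n\sum_{i<n}f^i_*m\Big).
\]
Divide by $n$, use upper semi-continuity of $H_L^\delta$, and let $L\to\infty$.

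(3) Let $R_n(\delta,\eps)$ be the least number such that every ball $B(x,n,\delta)$ can be covered by that many $d_n$-balls of radius $\eps$. Asymptotic entropy expansiveness~\cite{Mis76a} means that
\[
h^*(\delta)=\sup_{\eps>0}\varlimsup_{n\to\infty}\tfrac1n\log R_n(\delta,\eps)
\]
tends to $0$ with $\delta$. Subdividing atoms gives $H_n^{3\eps}\le H_n^\delta+\log R_n(\delta,\eps)$, so $h\le h^\delta+h^*(\delta)$ on $\M$. This gives (U), and shows that $h$ is a uniform limit of upper semi-continuous functions.

Uniform separation provides, for each $\eta>0$, a $\delta>0$ with the following property. For every ergodic $\mu$, every neighbourhood $\mathcal N$ of $\mu$ and all large $n$, the set $\{x\mid\E_n(x)\in\mathcal N\}$ contains at least $e^{n(h(\mu)-\eta)}$ points with pairwise $d_n$-distances at least $\delta$. Take $\mathcal N$ to be a closed ball, and apply (2) to the uniform measures on these points. This gives an invariant $\lambda\in\mathcal N$ with $h^\delta(\lambda)\ge h(\mu)-\eta$. Shrinking $\mathcal N$ and using (1) gives $h^\delta(\mu)\ge h(\mu)-\eta$.
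\end{proof}

\end{document}
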